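# The hyperbolic Navier–Stokes equations in a thin strip: sharp Gevrey threshold, decay rate and hydrostatic rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yang proved that the 3D hyperbolic Navier–Stokes system in a thin strip and its hydrostatic limit are globally well posed for small Gevrey 2 data, with decay $e^{-t/32}$ and convergence rate $\varepsilon$. We prove a sharp form of their theorem. Under an explicit, scale-invariant and weaker smallness condition, every nonzero solution decays exactly like $e^{-t/2}$, and the hydrostatic limit holds at the optimal rate $\varepsilon^2$. We then show that the index 2 is optimal for the nonlinear problem: finite-energy data that are arbitrarily small in any Gevrey class $s>2$ can become arbitrarily large in a Sobolev norm in arbitrarily short time. The smallness condition is also optimal, up to its numerical constant.

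## 1. Introduction

For $(x,y)\in\mathbb R^2\times(0,1)$ and $0\le\varepsilon\le1$, consider

$$
\begin{cases}
(\partial_t^2+\partial_t+u\cdot\nabla+v\partial_y-\varepsilon^2\Delta-\partial_y^2)u+\nabla p=0,\\
\varepsilon^2(\partial_t^2+\partial_t+u\cdot\nabla+v\partial_y-\varepsilon^2\Delta-\partial_y^2)v+\partial_yp=0,\\
\nabla\cdot u+\partial_yv=0,\qquad (u,v)|_{y=0,1}=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1).
\end{cases}\tag{$S_\varepsilon$}
$$

The operators $\nabla$, $\Delta$ and $\operatorname{curl}$ act in $x$. The case $\varepsilon=0$ is the hydrostatic system.

### Known results

In two dimensions, Aarach [1] treated small analytic data. Paicu and Zhang [14] treated small Gevrey 2 data, with decay $e^{-ct}$ for some $c\le1/6$ and hydrostatic error $O(\varepsilon)$.

In three dimensions, Li and Yang [12] proved global well-posedness for $u_0,u_1$ small in a space that is Gevrey 2 in $x$ and $H^1$ in $y$. Their decay rate is $e^{-t/32}$. Assuming one more $y$-derivative of $u_0$, they proved an $O(\varepsilon)$ error bound.

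To my knowledge these are the best results for $(S_\varepsilon)$, and it was not known whether the index 2 can be raised. Li and Xu [11] ask this question for the half-space analogue. Several results are known for related models:

- For the quasilinear hyperbolic Prandtl model, the linearized problem is well posed in Gevrey 3 [3] and ill posed in Sobolev spaces [4].
- The linearized classical Prandtl equation is ill posed in Sobolev spaces [5] and in certain Gevrey classes [2].
- For the parabolic thin-strip system, the rate $\varepsilon^2$ is known locally in time for convex 2D data [15].

### Notation

Write $f=\int e^{ix\cdot\xi}\hat f\,d\xi$. Functions of $\xi$ act on fields as Fourier multipliers, and $*$ is convolution in $\xi$. The norm and inner product of $L^2(0,1)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The $L^q_\xi$ norm is $|\cdot|_q$, and $|\cdot|_\cap=|\cdot|_1+|\cdot|_2$. For a field $f(x,y)$, $|f|_q$ means $\big|\|\hat f\|\big|_q$.

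Put $v[u]=-\int_0^y\nabla\cdot u$ and $\mathbf u=(u,\varepsilon v[u])$. Define functions of $(t,\xi)$ by

$$
m[u]=\|\hat{\mathbf u}\|,\qquad 
E_\varepsilon[u]^2=\|\hat{\mathbf u}_t+\tfrac12\hat{\mathbf u}\|^2+\|\hat{\mathbf u}_y\|^2+(\varepsilon^2|\xi|^2-\tfrac14)\|\hat{\mathbf u}\|^2 .
$$

By Poincaré's inequality, $E_0[u]\simeq\|\hat u_t\|+\|\hat u_y\|$. Our Gevrey 2 norms of the pair $(u,u_t)$ are

$$\|u(t)\|^\varepsilon_{\rho,q}=\big|e^{\rho|\xi|^{1/2}}E_\varepsilon[u](t)\big|_q,\qquad q=1,2 .$$

Data always satisfy $u_0|_{y=0,1}=0$ and $\int_0^1\nabla\cdot u_0\,dy=\int_0^1\nabla\cdot u_1\,dy=0$. A *solution* on $[0,T]$ is a weak solution, as defined in Section 2, with $\sup_{t\le T}\|u(t)\|^\varepsilon_{\varrho,1}<\infty$ for some $\varrho>0$.

### New results

**Theorem 1 (global solutions and exact decay).** Let $0\le\varepsilon\le1$. Solutions of $(S_\varepsilon)$ are unique. Suppose that $\rho,\delta>0$ and

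$$\|u(0)\|^\varepsilon_{\rho,1}\le\delta<\rho^2/169 .$$

Then the solution exists globally. Put $\rho_\infty=\rho-13\sqrt\delta$. For $q=1$, and also for $q=2$ if $\|u(0)\|^\varepsilon_{\rho,2}<\infty$,

$$\|u(t)\|^\varepsilon_{\rho_\infty,q}\le2e^{-t/2}\|u(0)\|^\varepsilon_{\rho,q},$$

$$e^{-1/4}\|u(0)\|^\varepsilon_{0,q}\le e^{t/2}\|u(t)\|^\varepsilon_{0,q}\le e^{1/4}\|u(0)\|^\varepsilon_{0,q}.$$

**Theorem 2 (optimal hydrostatic rate).** Let $u$ and $u^\varepsilon$ be solutions of $(S_0)$ and $(S_\varepsilon)$ given by Theorem 1 with the same $\rho,\delta$. Let $0<\rho'<\rho_\infty$. Then, for $q=1$,

$$\|(u^\varepsilon-u)(t)\|^\varepsilon_{\rho',q}\le Ce^{-t/2}\Big(\|(u^\varepsilon-u)(0)\|^0_{\rho,q}+\varepsilon^2(1+t)\Big),$$

with $C=C(\rho,\rho',\delta)$. The same holds for $q=2$, with $C$ depending also on a bound for the $(\rho,2)$-norms of the two data.

If $\operatorname{curl}u_0\not\equiv0$, then for every such family $u^\varepsilon$ and every $T>0$,

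$$\liminf_{\varepsilon\to0}\ \varepsilon^{-2}\sup_{t\le T}\|(u^\varepsilon-u)(t)\|^0_{\rho',1}>0 .$$

**Theorem 3 (nonlinear norm inflation).** There is a real datum $U$, with $\hat U\in C_c^\infty(\mathbb R^2\times(0,1))$, with the following property. For every $\eta,T>0$ there are $\gamma>0$, times $t_k\in(0,T]$, and real solutions $u^k$ of $(S_0)$ on $[0,t_k]$, analytic in $x$, such that $u^k_t(0)=0$ and, as $k\to\infty$,

$$\|u^k(0)-\eta U\|^0_{\gamma,q}\to0\quad(q=1,2),\qquad 
\|\nabla^3(u^k_t,u^k_y)(t_k)\|_{L^2(\mathbb R^2\times(0,1))}\to\infty .$$

The same holds, with the same data, for the systems $(S_{\varepsilon_k})$ whenever $\varepsilon_k\to0$ fast enough.

**Corollary 4 (the hypotheses of Theorem 1 are sharp).**

(a) Let $\Psi\ge0$ be continuous with $\Psi(\xi)=o(|\xi|^{1/2})$ at infinity. An example is $\Psi=R|\xi|^{1/s}$ with $s>2$ and $R>0$. There are data with $|e^\Psi E_0[u](0)|_\cap$ arbitrarily small for which $\|\nabla^3(u_t,u_y)\|_{L^2}$ becomes arbitrarily large in arbitrarily short time. Thus the main theorem of [12] fails for every Gevrey index $s>2$.

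(b) There is $C_*$ such that, for every $\rho>0$, some sequence of data satisfies $\|u(0)\|^0_{\rho,1}\le C_*\rho^2$, is bounded in $\|\cdot\|^0_{\rho,2}$, and has solutions unbounded in that Sobolev norm.

*Proof.* For (a), take $\eta$ and $T$ small in Theorem 3 and use $e^\Psi\le C_\gamma e^{\gamma|\xi|^{1/2}}$.

For (b), note that $(S_0)$ is invariant under the scaling

$$u_L(t,x,y)=L\,u(t,x/L,y),\qquad \|u_L\|^0_{\sqrt L\gamma,1}=L\|u\|^0_{\gamma,1}.\tag{1}$$

Take $\eta=T=1$, $C_*=(1+\|U\|^0_{\gamma,1})/\gamma^2$ and $L=(\rho/\gamma)^2$. ∎

**Comparison with [12].** Up to polynomial factors, the Fourier weight of the space $X_r$ of [12] lies between $e^{2^{3/4}\sqrt{r|\xi|}}$ and $e^{2\sqrt{r|\xi|}}$. Hence data that are small in $X_{2\rho_0}$ satisfy the hypothesis of Theorem 1 with $\rho=2.3\sqrt{\rho_0}$, and we obtain decay $e^{-t/2}$ in $X_{\rho_0}$. Our hypothesis needs no $L^2_x$ smallness, no $y$-derivative of $u_1$, and no second $y$-derivative of $u_0$, even in Theorem 2.

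Ill-posedness here means norm inflation. I do not claim finite-time blow-up or nonexistence for an individual datum.

**Sources of the methods.** The choice of a decreasing radius in Section 3 follows [14], where the relation $\delta\sim\rho^2$ already appears in the proof. Norms that are $L^1$ in frequency are used as in Lei and Lin [10]. Section 4 uses the hidden boundary regularity of wave equations [9]. Section 5 follows the general passage from linear to nonlinear instability of Guo and Strauss [7] and Grenier [6], with analytic norms as in Métivier [13] and Han-Kwan and Nguyen [8].

## 2. Linear and bilinear estimates

For $\xi\ne0$ let

$$H_\xi=\Big\{\phi\in L^2(0,1;\mathbb C^2):\ \xi\cdot\int_0^1\phi=0\Big\},\qquad V_\xi=H_\xi\cap H^1_0 .$$

To $\phi\in H_\xi$ associate $\psi=-i\xi\cdot\int_0^y\phi\in H^1_0$ and $\boldsymbol\phi=(\phi,\varepsilon\psi)$.

We write $\mathcal L_\varepsilon u=F$ if, for almost every $\xi$, we have $\hat u\in C_tV_\xi\cap C^1_tH_\xi$ and

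$$(\partial_t^2+\partial_t+\varepsilon^2|\xi|^2)(\hat{\mathbf u},\boldsymbol\phi)+(\hat{\mathbf u}_y,\boldsymbol\phi_y)=(\hat F,\boldsymbol\phi)\qquad\text{for all }\phi\in V_\xi .$$

These test fields are divergence free, so the pressure does not appear. The weak form of $(S_\varepsilon)$ is

$$\mathcal L_\varepsilon u=-Q(u,u),\qquad Q(w,z)=w\cdot\nabla\mathbf z+v[z]\,\partial_y\mathbf w .$$

Give $H_\xi$ the norm $\|\boldsymbol\phi\|$. The closed form $\|\boldsymbol\phi_y\|^2+\varepsilon^2|\xi|^2\|\boldsymbol\phi\|^2$ on $V_\xi$ defines a self-adjoint operator $A\ge\pi^2$ with compact resolvent. The function $e^{t/2}\hat u$ solves an undamped wave equation with operator $A-\frac14$.

Duhamel's formula therefore solves $\mathcal L_\varepsilon u=F$ uniquely for data in $V_\xi\times H_\xi$ and $\hat F\in L^1_tL^2_y$. Writing $E=E_\varepsilon$, we have

$$|\partial_t(e^{t/2}E)|\le e^{t/2}\|\hat F\|,\qquad|\partial_t(e^{t/2}m)|\le e^{t/2}E .\tag{2}$$

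Poincaré's inequality gives

$$m\le E/3,\qquad\|\hat{\mathbf u}_y\|\le\tfrac98E,\qquad E_0\le E_\varepsilon\le C\langle\xi\rangle^2E_0 .\tag{3}$$

For $f\in H^1_0$ we have $\sup|f|\le\frac12\|f'\|$. Applying this to $\hat w$ and $\widehat{v[z]}$ gives

$$\|\hat Q(w,z)\|\le\|\hat{\mathbf w}_y\|*\big(|\xi|\,m[z]\big).\tag{4}$$

This bound holds already for the integrands of the convolutions. When $\varepsilon=0$, it needs only $\hat w\in H^1_0$.

**Lemma 5.** Let $\kappa(t)>0$ be $C^1$ and nonincreasing, and let $\sigma'=-\kappa$. Put

$$\omega=e^{t/2+\sigma(t)|\xi|^{1/2}},\qquad X[u]=\omega\,(E+\kappa|\xi|^{1/2}m),\qquad D[u]=\omega\,\kappa^2|\xi|\,m .$$

If $\mathcal L_\varepsilon u=F$, then $\partial_tX+D\le\omega\|\hat F\|$.

*Proof.* By (2) and $\kappa'\le0$,

$$\partial_tX\le-\kappa|\xi|^{1/2}X+\omega\big(\|\hat F\|+\kappa|\xi|^{1/2}E\big)=-D+\omega\|\hat F\| .\qquad∎$$

## 3. Proof of Theorem 1

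**Existence.** Choose

$$\kappa=3\sqrt\delta\,e^{-t/4},\qquad\sigma(t)=\rho-\sqrt\delta-\int_0^t\kappa\ \ge\ \rho_\infty .$$

By (3) and $1+z\le e^z$, we have $X(0)\le e^{\rho|\xi|^{1/2}}E(0)$. Since $|\xi|^{1/2}$ is subadditive and $\frac98e^{-t/2}\kappa^{-2}=\frac1{8\delta}$, estimate (4) gives

$$\omega\|\hat Q(w,z)\|\le\frac1{8\delta}\,X[w]*D[z].\tag{5}$$

Work in the Banach space with norm

$$\mathcal N(u)=\max\Big\{\big|\sup_{t\ge0}X[u]\big|_1,\ \int_0^\infty|D[u]|_1\,dt\Big\}.$$

Let $\Phi(w)$ solve $\mathcal L_\varepsilon\Phi(w)=-Q(w,w)$ with the given data. Lemma 5 and (5) yield

$$\mathcal N(\Phi w)\le\delta+\frac{\mathcal N(w)^2}{8\delta},\qquad 
\mathcal N(\Phi w-\Phi z)\le\frac{\mathcal N(w)+\mathcal N(z)}{8\delta}\,\mathcal N(w-z).$$

So $\Phi$ is a contraction of the ball $\mathcal N\le2\delta$. On this ball, Young's inequality also gives

$$\big|\sup_tX[\Phi w]\big|_q\le\|u(0)\|^\varepsilon_{\rho,q}+\tfrac14\big|\sup_tX[w]\big|_q .$$

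Iterate from $w=0$ and use Fatou's lemma. The fixed point satisfies

$$\big|\sup_tX[u]\big|_q\le2\|u(0)\|^\varepsilon_{\rho,q},\qquad\int_0^\infty|D[u]|_1\,dt\le2\delta .\tag{6}$$

This proves the first estimate of the theorem.

**Exact decay.** Let $J(t)=e^{t/2}|E[u](t)|_q$. By (2)–(4),

$$|J'|\le\tfrac98\big||\xi|m\big|_1J\le\frac{|D|_1}{8\delta}J .$$

By (6), the coefficient of $J$ has time integral at most $1/4$. This gives both bounds on $J$.

**Uniqueness.** Let $u,u'$ be solutions with the same data and with $\|\cdot\|^\varepsilon_{2\varrho,1}\le M$ on $[0,T]$. Their difference $d$ solves $\mathcal L_\varepsilon d=-Q(u,d)-Q(d,u')$.

Apply Lemma 5 with the constant $\kappa=(9M/8)^{1/2}$ and $\sigma=\varrho-\kappa t$, for $t\le\varrho/\kappa$. By (4),

$$|\omega Q(u,d)|_1\le|D[d]|_1,\qquad|\omega Q(d,u')|_1\le C|X[d]|_1 .$$

Gronwall's lemma gives $d=0$ on this interval. Finitely many such steps cover $[0,T]$. ∎

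## 4. Proof of Theorem 2

The error in the vertical equation contains second derivatives of $v$, which the energy does not control separately. We control them together through the boundary values of $u_y$.

**Lemma 6.** Let $u$ solve $(S_0)$, and put $B=(\langle\xi\rangle^2E_0[u])*(\langle\xi\rangle^2E_0[u])$. Then $\mathcal L_\varepsilon u=-Q(u,u)+R$, where on every interval $I=[t_0,t_1]$ of length at most 1,

$$\int_I\|\hat R\|\,dt\le C\varepsilon^2\langle\xi\rangle^3\Big(E_0[u](t_0)+\int_IB\,dt\Big).$$

*Proof.* Fix $\xi$ and consider the linear hydrostatic problem

$$\hat u_{tt}+\hat u_t-\hat u_{yy}+i\xi\hat p=f,\qquad\hat p_y=0 .$$

Put $g=(\partial_t^2+\partial_t-\partial_y^2)\hat v$ and $\mathcal K=E_0(t_0)+\int_I\|f\|\,dt$. We claim that

$$\int_I\|g\|\,dt\le C|\xi|\,\mathcal K .\tag{7}$$

We may project $f$ onto $H_\xi$, since this only changes $\hat p$. By linearity and density, we may then assume that $\hat u$ and $f$ are finite sums of eigenfunctions of $A$ with smooth coefficients. These eigenfunctions are smooth in $y$.

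Take the inner product of the equation with $(2y-1)\hat u_y$. The pressure term vanishes, because $\xi\cdot\int(2y-1)\hat u_y=-2\xi\cdot\int\hat u=0$. We obtain

$$\tfrac12\sum_{y=0,1}|\hat u_y|^2=\frac d{dt}\operatorname{Re}(\hat u_t,(2y-1)\hat u_y)+\|\hat u_t\|^2+\|\hat u_y\|^2+\operatorname{Re}(\hat u_t-f,(2y-1)\hat u_y).$$

By (2), $\sup_IE_0\le\mathcal K$. Hence $\int_I\sum_{y=0,1}|\hat u_y|^2\,dt\le C\mathcal K^2$.

Now $g=i\xi\cdot\hat u_y$ at $y=0,1$, and $g_y+i\xi\cdot f$ is independent of $y$. Therefore

$$\|g\|\le C|\xi|\Big(\sum_{y=0,1}|\hat u_y|+\|f\|\Big),$$

and (7) follows.

Apply this with $f$ the Fourier transform of $-(u\cdot\nabla u+vu_y)$. Let $n=u\cdot\nabla v+vv_y$. As in (4), $\|f\|+\|\hat n\|\le CB$. Comparing the two weak formulations, we need

$$(\hat R,\boldsymbol\phi)=\varepsilon^2|\xi|^2(\hat{\mathbf u},\boldsymbol\phi)+\varepsilon^2(g+\hat n,\psi).$$

Since $\|\psi\|\le|\xi|\|\boldsymbol\phi\|$, the Riesz theorem provides such an $\hat R$ with

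$$\|\hat R\|\le\varepsilon^2\big(|\xi|^2\|\hat{\mathbf u}\|+|\xi|\,\|g+\hat n\|\big).$$

The lemma follows from (7). ∎

**The upper bound.** Let $\theta=\rho_\infty-\rho'$. A tilde denotes the quantities of Section 3 for the parameter $\varepsilon$, with $\sigma$ replaced by $\sigma-\theta\ge\rho'$.

The difference $d=u^\varepsilon-u$ solves $\mathcal L_\varepsilon d=-Q(u^\varepsilon,d)-Q(d,u)-R$. By Lemma 5 and (5),

$$\tilde X[d](t)+\int_0^t\tilde D[d]\le\tilde X[d](0)+\int_0^t\tilde\omega\|\hat R\|+\frac1{8\delta}\int_0^t\Big(\tilde X[u^\varepsilon]*\tilde D[d]+\tilde X[d]*\tilde D[u]\Big).\tag{8}$$

The factor $e^{-\theta|\xi|^{1/2}}$ absorbs all powers of $\langle\xi\rangle$. Thus (3), (6) and Cauchy–Schwarz give

$$\int_0^\infty|\tilde D[u]|_1\,dt\le C,\qquad|\tilde X[d](0)|_1+|\tilde X[d](0)|_q\le C\|d(0)\|^0_{\rho,q}.$$

Cover $[0,t]$ by $C(1+t)$ intervals $I$ of length $\min\{1,\theta/(6\sqrt\delta)\}$. For $t',t''\in I$,

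$$\tilde\omega(t')\le2e^{-\theta|\xi|^{1/2}/2}\,\omega(t'').$$

Let $X_0$ denote $X[u]$ computed with $\varepsilon=0$. By subadditivity,

$$\langle\xi\rangle^3e^{-\theta|\xi|^{1/2}/2}\omega B\le CX_0*X_0 .$$

Lemma 6 and (6) therefore give

$$\Big|\int_0^t\tilde\omega\|\hat R\|\Big|_q\le C\varepsilon^2(1+t).$$

Take the $L^1$ norm of (8). The first convolution contributes at most $\frac14\int_0^t|\tilde D[d]|_1$ and is absorbed. Gronwall's lemma handles the second, and

$$|\tilde X[d](t)|_1+\int_0^t|\tilde D[d]|_1\le C\big(|\tilde X[d](0)|_1+\varepsilon^2(1+t)\big).\tag{9}$$

This proves the case $q=1$. For $q=2$, take the $L^2$ norm of (8). The first convolution now contributes at most $C\int_0^t|\tilde D[d]|_1$, which (9) controls. Apply Gronwall's lemma again.

**The lower bound.** Suppose that $\sup_{t\le T}\|d(t)\|^0_{\rho',1}=o(\varepsilon^2)$ along a sequence. By (4), the horizontal nonlinear terms of the two systems then differ by $o(\varepsilon^2)$ in $L^\infty_{t,x}L^2_y$.

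Subtract the horizontal equations and take the curl. This gives $\varepsilon^2\Delta\operatorname{curl}u^\varepsilon=o(\varepsilon^2)$ in distributions, so $\Delta\operatorname{curl}u=0$. Since $\hat u$ is an integrable function of $\xi$, it follows that $\operatorname{curl}u=0$ on $[0,T]$. This contradicts the hypothesis. ∎

## 5. Proof of Theorem 3

We perturb a background whose vertical profile is close to $h_*(y)=\sin\pi y$ and is constant near $y=\frac12$. A perturbation of frequency about $k$ grows at a rate close to $\sqrt{k/2}$, so its square grows at a rate close to $\sqrt{2k}$. The main point is that the full linearized system grows strictly more slowly than this at frequency $2k$. This allows us to construct the nonlinear solution up to the inflation time.

Throughout, $k$ is large and constants are independent of $k$. We take $\varepsilon=0$ in Steps 1–5.

### Two tools

**Lemma 7.** For $V\in H^1_0(0,1;\mathbb C)$,

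$$\|h_*'V\|\le\tfrac1{\sqrt3}\|V'\|,\qquad\|h_*'V-h_*V'\|\le\|V'\| .$$

*Proof.* Let $c_*=\cos\pi y$. The function $c_*V$ vanishes at $0,\frac12,1$. Poincaré's inequality on each half interval and an integration by parts give

$$4\pi^2\|c_*V\|^2\le\|(c_*V)'\|^2=\|c_*V'\|^2+\pi^2\|c_*V\|^2 .$$

Hence $3\|h_*'V\|^2\le\|c_*V'\|^2$, which implies the first bound. Since $h_*h_*''\le0$, it also gives

$$\|h_*'V-h_*V'\|^2=\|h_*V'\|^2+\int_0^1(2h_*'^2+h_*h_*'')|V|^2\le\|h_*V'\|^2+\|c_*V'\|^2=\|V'\|^2 .\quad∎$$

The second tool is an energy adapted to analytic weights. For a function $\Lambda(\xi)>0$, define

$$\mathcal E_\Lambda[w]^2=\|\hat{\mathbf w}_t\|^2+\|\hat{\mathbf w}_y\|^2+(\varepsilon^2|\xi|^2+2\Lambda^2)\|\hat{\mathbf w}\|^2 .$$

If $\mathcal L_\varepsilon w=F$, the energy identity and completing the square give

$$\tfrac12\partial_t\mathcal E_\Lambda^2-\Lambda\mathcal E_\Lambda^2+\Lambda\|\hat{\mathbf w}_t-\Lambda\hat{\mathbf w}\|^2+\Lambda^3\|\hat{\mathbf w}\|^2\le\operatorname{Re}(\hat F,\hat{\mathbf w}_t).\tag{10}$$

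In particular, for any positive weight with $\partial_t\Omega=-\Lambda\Omega$,

$$\partial_t(\Omega\mathcal E_\Lambda)\le\Omega\|\hat F\| .\tag{11}$$

### Step 1. The background

Choose a real odd function $\zeta$ on $\mathbb R$ with $\hat\zeta\in C_c^\infty$, $\widehat{\zeta'}\ge0$ and $\zeta'(0)=1$. Put

$$b(x)=\big(\zeta'(\alpha x_1)\zeta'(x_2),\ -\alpha\zeta''(\alpha x_1)\zeta(x_2)\big).$$

Then $\nabla\cdot b=0$, $b_1(0)=\int|\hat b_1|=1$, and $\int|\hat b_2|=O(\alpha)$. In particular $|b_1|\le1$.

Choose $h\in C_c^\infty(0,1)$ close to $h_*$ in $H^1$, with $h=1$ on some interval $|y-\frac12|\le\ell$. This is possible because $h_*(\frac12)=1$. Then take $\alpha$ small. In this way we arrange that

$$U=b\,h,\qquad u^*=b_1h_*e_1,\qquad|\partial_y(U-u^*)|_1\le\tfrac1{200}.$$

All these properties persist when $b(x)$ is replaced by $b(\eta x)$. The scaling (1) with $L=\eta$ maps $b(\eta x)h$ to $\eta\,b(x)h$. It is therefore enough to treat $\eta=1$, using only these properties.

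Take $\Lambda=1+|\xi|$ and $\Omega=e^{(2-t)\Lambda}$. By (4),

$$\Omega\|\hat Q(w,z)\|\le(\Omega\mathcal E_\Lambda[w])*(\Omega\mathcal E_\Lambda[z]).$$

By (11), Picard iteration gives a real solution $\bar u$ with data $(U,0)$ on an interval $[0,T_0]$. We take $T_0\le\min\{\frac12,T,\frac\ell2\}$, and small enough that

$$\Big|\sup_te^{(2-t)|\xi|}\mathcal E_{1+|\xi|}[\bar u]\Big|_\cap\le C,\qquad\sup_t|\partial_y(\bar u-u^*)|_1\le\tfrac1{100}.\tag{12}$$

We will decrease $T_0$ in Step 2, independently of $k$.

The linearized operator is $\mathcal Aw=\mathcal L_0w+Q(\bar u,w)+Q(w,\bar u)$. Call a pair $(\Lambda,\Omega)$ *admissible* if

$$\partial_t\Omega=-\Lambda\Omega,\qquad|\xi|\le C\sqrt k\,\Lambda,\qquad\Omega(t,\xi)\le e^{(2-t)|\xi-\xi'|}\Omega(t,\xi').$$

For such a pair, (4) and (12) give

$$|\Omega Q(\bar u,w)|_q\le C\sqrt k\,|\Omega\mathcal E_\Lambda[w]|_q,\qquad|\Omega Q(w,\bar u)|_q\le C|\Omega\mathcal E_\Lambda[w]|_q .\tag{13}$$

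So Picard iteration solves $\mathcal Aw=F$ on the whole time interval, with the crude bound

$$\big|\sup_t\Omega\mathcal E_\Lambda[w]\big|_q\le e^{C\sqrt k}\Big(|\Omega\mathcal E_\Lambda[w](0)|_q+\int|\Omega F|_q\,dt\Big).\tag{14}$$

### Step 2. A growing solution of the linearized system

Let $K=0.99k$. Choose a real $j\in C_c^\infty(0,1)$ with $\int j=0$ and $j=y-\frac12$ for $|y-\frac12|\le\ell$. Solve

$$\mathcal AW=0,\qquad W(0)=e^{iKx_1}b_1(x)j(y)e_2,\qquad W_t(0)=0 .$$

The pair $\Lambda_0=\sqrt k+|\xi-Ke_1|$, $\Omega=e^{(2-t)\Lambda_0}$ is admissible. By (14),

$$\Big|\sup_{t\le T_0}e^{|\xi-Ke_1|}\mathcal E_{\Lambda_0}[W]\Big|_\cap\le e^{C\sqrt k}.\tag{15}$$

**Structure near $y=\frac12$.** Let $\Gamma=\{(t,y):0\le t\le T_0,\ |y-\frac12|<\ell-t\}$. We claim that on $\Gamma$, the background $\bar u$ is independent of $y$ and $W$ is affine in $y$.

Suppose that $\mathcal L_0w=F$ and $n\in\{1,2\}$. Suppose also that $\partial_y^nF=0$ on $\Gamma$, and that $\partial_y^n$ annihilates the data on the base of $\Gamma$. Differentiation in $y$ removes the pressure, so

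$$(\partial_t^2+\partial_t-\partial_y^2)\partial_y^n\hat w=0\quad\text{on }\Gamma .$$

After mollifying in $y$, finite speed of propagation gives $\partial_y^nw=0$ on $\Gamma$.

If $w$ is independent of $y$ on $\Gamma$, then so is $Q(w,w)$. Hence every Picard iterate for $\bar u$ has this property, and $\bar u=a(t,x)$ on $\Gamma$. In particular $v[\bar u]$ is affine there. If $w$ is affine on $\Gamma$, then so is

$$Q(\bar u,w)+Q(w,\bar u)=a\cdot\nabla w+w\cdot\nabla a+v[\bar u]\,w_y .$$

Hence every Picard iterate for $W$ is affine on $\Gamma$. The claim follows.

Write $W_y=e^{iKx_1}G(t,x)$ on $\Gamma$. Differentiating the equation in $y$ gives

$$G_{tt}+iKa_1G=-G_t-\mathcal PG,\qquad\mathcal PG=a\cdot\nabla G+G\cdot\nabla a-(\nabla\cdot a)G,$$

with $G(0)=b_1e_2$ and $G_t(0)=0$.

Both $a$ and $e^{iKx_1}G$ are obtained by integrating $\bar u$ and $W$ against fixed test functions of $y$. By (12) and (15), $a$ and $G$ are therefore $C^1$ in $t$, with values in the bounded holomorphic functions on $|\operatorname{Im}x|<1$. The equation then shows that $G$ is $C^2$ in $t$.

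**Growth.** Since $a_1(0,0)=1$, we can choose $r_0\le\frac12$ and decrease $T_0$ so that a branch of $\mu=\sqrt{-ia_1}$ satisfies

$$\operatorname{Re}\mu\ge0.7\quad\text{on }[0,T_0]\times P,\qquad P=\{x\in\mathbb C^2:|x_1|,|x_2|\le r_0\}.$$

Put

$$S=\int_0^t\mu\,dt',\qquad J_\pm=e^{-\sqrt KS}\Big(G\pm\frac{G_t}{\sqrt K\mu}\Big).$$

A direct computation gives

$$\partial_tJ_+=-\mathcal RJ,\qquad\partial_tJ_-+2\sqrt K\mu J_-=\mathcal RJ,$$

where

$$\mathcal RJ=\frac12\Big(1+\frac{\mu_t}\mu\Big)(J_+-J_-)+\frac1{2\mu}\big(a\cdot\nabla S+K^{-1/2}\mathcal P\big)(J_++J_-).$$

The operator $\mathcal R$ has order one in $x$, and its holomorphic coefficients are bounded uniformly in $K$.

Write the system in Duhamel form as $J=J^0+\mathcal TJ$. Here $J^0_+=b_1e_2$, and $J^0$ is bounded uniformly in $K$. The exponential kernel in $\mathcal T$ has modulus at most one. Cauchy's estimate on $n$ nested polydiscs shows that every bounded $f$ holomorphic in $x$ satisfies

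$$|\mathcal T^nf(t,0)|\le\Big(\frac{Cn}{r_0}\Big)^n\frac{t^n}{n!}\sup_{[0,T_0]\times P}|f|\le(C'T_0)^n\sup_{[0,T_0]\times P}|f| .$$

Decrease $T_0$ for the last time. Then $J=\sum_n\mathcal T^nJ^0$ at $x=0$, and $|J_+(T_0,0)|\ge\frac12$.

Since $W$ and $W_t$ are affine on $|y-\frac12|<\frac\ell2$, we have $|G|+|G_t|\le C(\|W_y\|+\|W_t\|)$ at $x=0$. Hence one of the real solutions $\tilde w=\operatorname{Re}W$ or $\tilde w=\operatorname{Im}W$ of $\mathcal A\tilde w=0$ satisfies

$$|\tilde w_t(T_0)|_1+|\tilde w_y(T_0)|_1\ge c\,e^{0.7\sqrt K\,T_0}.\tag{16}$$

### Step 3. A linear estimate uniform in $k$

Set $\lambda=0.68$ and $|\xi|_*=|\xi_1|+100|\xi_2|$. For $0\le t\le\tau\le T_0$ and $n=1,2$, define

$$\Lambda_n=\frac\lambda{\sqrt k}\max\{|\xi|_*,nk\},\qquad\Lambda=\Lambda_2,\qquad\Omega_n=\frac{\Lambda^2}k\,e^{(\tau+k^{-1/2}-t)\Lambda_n},\qquad\Omega=\Omega_2 .$$

Then $1\le\Omega_1\le\Omega_2$. With $\nu=2\lambda^2>0.92$, we have

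$$\Lambda^2\ge\nu|\xi|_*,\qquad\Lambda\ge\sqrt k,\qquad|\xi|\le C\sqrt k\,\Lambda,\qquad\operatorname{Lip}\Lambda\le Ck^{-1/2}.\tag{17}$$

**Proposition 8.** There is a linear map $\mathcal G$, preserving real fields, such that $r=\mathcal GF$ solves $\mathcal Ar=F$ with zero data and

$$\sup_{t\le\tau}|\Omega\mathcal E_\Lambda[r]|_2\le C\int_0^\tau|\Omega F|_2\,dt .$$

The constant is independent of $k$ and $\tau$.

*Proof.* By density, it suffices to treat $F$ with bounded frequency support. By (17), the pairs $(\Lambda,\Omega)$ and $(\Lambda,e^\Lambda\Omega)$ are admissible. Applying (14) to the second pair gives a solution for which all the integrals below converge.

Let $\langle\cdot,\cdot\rangle$ be the inner product associated with $|\cdot|_2$. Put

$$Y=\Lambda^{1/2}\Omega(r_t-\Lambda r),\qquad Z=\Lambda^{3/2}\Omega r,\qquad\mathcal M=\Lambda^{-1/2}\Omega,\qquad\varphi=\mathcal Mr=\Lambda^{-2}Z .$$

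By (10) and the second bound in (13),

$$\frac12\frac d{dt}|\Omega\mathcal E_\Lambda|_2^2+|Y|_2^2+|Z|_2^2\le|\Omega F|_2|\Omega\mathcal E_\Lambda|_2+C|\Omega\mathcal E_\Lambda|_2^2+|I|,\tag{18}$$

where $I=\operatorname{Re}\langle\mathcal MQ(\bar u,r),Y+Z\rangle$. By Gronwall's lemma, it suffices to prove $|I|\le|Y|_2^2+|Z|_2^2$.

From (17),

$$|\nabla\varphi|_2\le\nu^{-1}|Z|_2,\qquad|\partial_2\varphi|_2\le0.01\,\nu^{-1}|Z|_2 .$$

*Reduction to $u^*$.* The function $\log\mathcal M$ has Lipschitz constant $O(k^{-1/2})$ in $\xi$. Hence

$$|\mathcal M(\xi)/\mathcal M(\xi')-1|\le Ck^{-1/2}e^{|\xi-\xi'|}.$$

Together with (4) and both parts of (12), this gives

$$|\mathcal MQ(\bar u,r)-Q(u^*,\varphi)|_2\le(0.01+Ck^{-1/2})\,\nu^{-1}|Z|_2 .\tag{19}$$

*Norm of the main term.* Let $V=v[\varphi]$. Then $V_y=-\nabla\cdot\varphi$, and $V$ vanishes at $y=0,1$. We have

$$Q(u^*,\varphi)=b_1(h_*\partial_1\varphi+h_*'Ve_1)
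=b_1\begin{pmatrix}h_*'V-h_*V_y\\ h_*\operatorname{curl}\varphi\end{pmatrix}+b_1h_*\begin{pmatrix}-\partial_2\varphi_2\\ \partial_2\varphi_1\end{pmatrix}.$$

Use Plancherel's theorem, $|b_1|\le1$, Lemma 7, and the identity $|\nabla\cdot\varphi|_2^2+|\operatorname{curl}\varphi|_2^2=|\nabla\varphi|_2^2$. They give

$$|Q(u^*,\varphi)|_2\le|\nabla\varphi|_2+|\partial_2\varphi|_2\le1.01\,\nu^{-1}|Z|_2 .\tag{20}$$

*Symmetric part of the main term.* The multiplier $\partial_1\Lambda^{-2}$ is skew-adjoint. By (17), its symbol has Lipschitz constant $O(1/k)$. Its commutator with $b_1$ therefore has norm $O(1/k)$, and

$$|\operatorname{Re}\langle b_1h_*\partial_1\varphi,Z\rangle|\le Ck^{-1}|Z|_2^2 .$$

Estimating the term $b_1h_*'Ve_1$ by the first inequality of Lemma 7, we get

$$|\operatorname{Re}\langle Q(u^*,\varphi),Z\rangle|\le\Big(\frac1{\sqrt3\,\nu}+\frac Ck\Big)|Z|_2^2 .\tag{21}$$

Combining (19)–(21),

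$$\nu|I|\le1.02\,|Y|_2|Z|_2+0.59\,|Z|_2^2+Ck^{-1/2}\big(|Y|_2^2+|Z|_2^2\big).$$

Finally, $1.02\,|Y|_2|Z|_2\le0.9\,|Y|_2^2+0.29\,|Z|_2^2$. Since $\nu>0.92$, the required bound holds for large $k$. ∎

### Step 4. Choice of the final time

Let

$$\Sigma=\Big\{\xi:\ \min_\pm|\xi\mp Ke_1|_*\le k/100\Big\}.$$

This set has measure at most $k^2$. On $\Sigma$,

$$0.98k\le|\xi|\le|\xi|_*\le k,\qquad\Lambda=2\lambda\sqrt k,\qquad\Omega_1=4\lambda^2e^\lambda\,e^{\lambda\sqrt k(\tau-t)}.$$

Off $\Sigma$, we have $|\xi\mp Ke_1|\ge c(k+|\xi|)$ for both signs. Everywhere, $\Omega_1\le e^{C(k+|\xi|)/\sqrt k}$ and $\Lambda\le C\Lambda_0$. Since $\Lambda$, $\Omega_1$ and $\Sigma$ are symmetric under $\xi\mapsto-\xi$, estimate (15) gives

$$|\mathbf 1_{\Sigma^c}\Omega_1\mathcal E_\Lambda[\tilde w](t)|_\cap\le1\qquad(0\le t\le\tau\le T_0).\tag{22}$$

Put $N(t)=|\mathbf 1_\Sigma\mathcal E_\Lambda[\tilde w](t)|_2$, which is continuous and does not depend on $\tau$. By (16), (22) and Cauchy–Schwarz,

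$$kN(T_0)+1\ge c\,e^{0.7\sqrt K\,T_0}.$$

Since $0.7\sqrt{0.99}>0.69$, it follows that $N(T_0)\ge e^{0.69\sqrt k\,T_0}$.

Now choose $\tau$ to maximize $e^{-\lambda\sqrt k\,t}N(t)$ on $[0,T_0]$. Then

$$N(\tau)\ge e^{T_0\sqrt k/100},\qquad e^{\lambda\sqrt k(\tau-t)}N(t)\le N(\tau)\quad(t\le\tau).\tag{23}$$

Since $N(0)\le C\sqrt k$, we have $\tau>0$.

Define

$$w=\frac{\tilde w}{k^2N(\tau)},\qquad[z]_n=\sup_{t\le\tau}|\Omega_n\mathcal E_\Lambda[z]|_2 .$$

By (22) and (23),

$$[w]_1\le Ck^{-2},\qquad|\mathbf 1_\Sigma\mathcal E_\Lambda[w](\tau)|_2=k^{-2}.\tag{24}$$

The datum $w(0)$ has frequencies $|\xi|\le k$. With $\gamma=T_0/200$, (23) gives

$$\|w(0)\|^0_{\gamma,q}\le Ce^{-\gamma\sqrt k}\to0\qquad(q=1,2).\tag{25}$$

### Step 5. The nonlinear solution

We have $\Lambda_2(\xi+\xi')\le\Lambda_1(\xi)+\Lambda_1(\xi')$. Consequently

$$\Omega_2(\xi+\xi')\le2\,\Omega_1(\xi)\Omega_1(\xi')\Big(\frac k{\Lambda(\xi)^2}+\frac k{\Lambda(\xi')^2}\Big).$$

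Also $|k\Lambda^{-2}|_2\le Ck$ and $|\xi|m[z]\le C\sqrt k\,\mathcal E_\Lambda[z]$. So (4), Young's inequality and Cauchy–Schwarz give

$$|\Omega_2Q(z,z')|_2\le Ck^{3/2}[z]_1[z']_1 .$$

Recall that $[r]_1\le[r]_2$. By Proposition 8 and (24), the map

$$r\mapsto-\mathcal G\,Q(w+r,w+r)$$

is a contraction of the ball $[r]_2\le k^{-2}$ of real fields. Its fixed point satisfies $[r]_2\le Ck^{-5/2}$.

Then $u^k=\bar u+w+r$ solves $(S_0)$ on $[0,\tau]$ with data $(U+w(0),0)$. It is analytic in $x$ up to time $\tau$, because $\Omega_n\ge e^{\lambda|\xi|/k}$.

By (12), the contribution of $\bar u$ on $\Sigma$ is $O(e^{-ck})$. Hence (24) gives

$$|\mathbf 1_\Sigma\mathcal E_\Lambda[u^k](\tau)|_2\ge\tfrac12k^{-2}.$$

On $\Sigma$ we have $\mathcal E_\Lambda\le C\sqrt k\,E_0$ and $|\xi|\ge0.98k$. Therefore

$$\|\nabla^3(u^k_t,u^k_y)(\tau)\|_{L^2}\ge c\,k^{3-2-1/2}=c\sqrt k .$$

Together with (25), this proves the theorem for $(S_0)$, with $t_k=\tau$.

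### Step 6. Small positive $\varepsilon$

Fix $k$ and write $u=u^k$. Constants may now depend on $k$. For some $\theta>0$,

$$\sup_{t\le t_k}|e^{4\theta|\xi|}E_0[u]|_\cap<\infty .$$

Take $\Lambda=\theta(1+|\xi|)$ and $\Omega=e^{(2-t)\Lambda}$. The field $u+d$ solves $(S_\varepsilon)$ with the same data as $u$ provided that $d$ has zero data and

$$\mathcal L_\varepsilon d=-Q(u,d)-Q(d,u)-Q(d,d)-R .$$

By Lemma 6, $\big|\int_0^{t_k}\Omega\|\hat R\|\,dt\big|_\cap\le C\varepsilon^2$. By (4),

$$\Omega\|\hat Q(z,z')\|\le\theta^{-1}(\Omega\mathcal E_\Lambda[z])*(\Omega\mathcal E_\Lambda[z']).$$

Moreover, $|\Omega\mathcal E_\Lambda[u]|_\cap$ is bounded uniformly in $t$ and $\varepsilon$.

Apply (11) in the norm $\sup_te^{-Mt}|\Omega\mathcal E_\Lambda[d]|_\cap$. For $M$ large, the two linear terms together contribute an operator of norm at most $\frac12$. For small $\varepsilon$, the contraction principle then gives a solution $d$ of norm $O(\varepsilon^2)$.

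This norm controls $\|\nabla^3(d_t,d_y)(t_k)\|_{L^2}$. So the inflation persists for all sufficiently small $\varepsilon$, and Theorem 3 is proved. ∎
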